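\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[K3 automorphisms with one modulus: a uniform proof]
{A uniform proof of the classification of non-symplectic automorphisms of K3 surfaces with one-dimensional moduli space}
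\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J28; Secondary 14J50, 14J10}
\keywords{K3 surfaces, non-symplectic automorphisms}

\begin{abstract}
Artebani, Comparin and Vald\'es classified the one-dimensional families of K3 surfaces with a purely non-symplectic automorphism of order $n$, where $\varphi(n)=8$ or $10$. We give a short proof which treats the seven orders together. In all but two of the twelve families the automorphism fixes a class of square two, and the equations are then found by listing monomials. The proof needs no earlier classification of automorphisms, no holomorphic Lefschetz formula and no computer, and it gives a model for every member of each family.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a complex K3 surface and $\omega_X$ a non-zero holomorphic $2$-form on it. An automorphism $\sigma$ of order $n$ is called purely non-symplectic when it multiplies $\omega_X$ by a root of unity $\zeta$ of exact order $n$. Let $V^\sigma\subset H^2(X,\C)$ be the eigenspace of $\sigma^*$ containing $\omega_X$. For $n\geq3$ the pair $(X,\sigma)$ has $\dim V^\sigma-1$ moduli \cite[\S 11]{DK}.

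Suppose that $\varphi(n)=8$ or $10$, that is, $n\in\{11,15,16,20,22,24,30\}$. Then $\dim V^\sigma\leq2$, and we call $(X,\sigma)$ \emph{admissible} if equality holds. The purpose of this paper is to give a simpler proof of the classification of admissible pairs, which is due to Artebani, Comparin and Vald\'es \cite[Theorems 1.1 and 1.2]{ACV}. Its first part describes their invariants, in notation recalled in Section \ref{background}.

\begin{theorem}\label{invariants}
The vector $d$ and the fixed loci of the powers of $\sigma$ for an admissible pair, together with the N\'eron--Severi lattice of its very general deformation, are given by one of the twelve cases of Table \ref{tab1}. Each case occurs.
\end{theorem}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l|c}
& $d$ & $i:(g_i,k_i,N_i)$ & $\NS$\\
\hline\hline
11a&$(2,2)$&$11:(1,0,2)$&$U$\\
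11b&$(2,2)$&$11:(-,-,2)$&$U(11)$\\
22&$(2,0,0,2)$&$22:(-,-,6)$,\quad $11:(1,0,2)$,\quad $2:(10,1,0)$&$U$\\
\hline
15a&$(2,1,0,2)$&$15:(-,-,5)$,\quad $5:(2,0,1)$,\quad $3:(2,0,2)$&$U(3)\oplus A_2^{\oplus2}$\\
15b&$(2,0,1,4)$&$15:(-,-,7)$,\quad $5:(1,0,4)$,\quad $3:(4,1,1)$&$H_5\oplus A_4$\\
15c&$(2,0,2,2)$&$15:(-,-,4)$,\quad $5:(1,0,4)$,\quad $3:(4,0,0)$&$H_5\oplus A_4$\\
30a&$(2,0,1,0,0,0,1,1)$&$30:(-,-,1)$,\quad $2:(10,0,0)$,\quad $15,5,3$ as in 15a&$U(3)\oplus A_2^{\oplus2}$\\
30b&$(2,0,0,1,0,0,1,3)$&$30:(-,-,3)$,\quad $2:(9,1,0)$,\quad $15,5,3$ as in 15b&$H_5\oplus A_4$\\
\hline
16a&$(2,0,0,0,6)$&$16,8,4:(0,0,6)$,\quad $2:(7,2,0)$&$U\oplus D_4$\\
16b&$(2,0,0,2,4)$&$16:(-,-,4)$,\quad $8,4:(0,0,6)$,\quad $2:(6,1,0)$&$U(2)\oplus D_4$\\
20&$(2,0,1,0,0,2)$&$20:(-,-,3)$,\quad $10:(-,-,7)$,\quad $5:(2,0,1)$,&$U(2)\oplus D_4$\\
&&$4:(0,0,6)$,\quad $2:(6,1,0)$&\\
24&$(2,0,0,0,0,1,0,4)$&$24,12:(-,-,5)$,\quad $6:(0,0,11)$,&$U\oplus D_4$\\
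&&$3:(4,1,1)$,\quad $2:(7,2,0)$&
\end{tabular}
\medskip
\caption{Invariants of admissible pairs. The number in each label is $n$.}\label{tab1}
\end{table}

The second part gives the equations in Table \ref{tab2}, where $\zeta_k=\exp(2\pi\sqrt{-1}/k)$ and $a\in\C$. Each equation has five monomials once expanded. By a \emph{member} of the corresponding family we mean a K3 surface which is birationally defined by some linear combination of these five monomials, with the automorphism shown. A member of family 11b is constructed from a principal homogeneous space of the rational elliptic surface
\[
y^2=x^3+\alpha x+\beta+s
\]
whose only multiple fiber lies over $s=0$ and has multiplicity $11$. One takes the minimal model of the base change $s=t^{11}$, and $\sigma$ generates the covering group. The normal form $(*)$ is the case $(\alpha,\beta)=(1,a)$ with $4+27a^2\neq0$.

\begin{theorem}\label{main}
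After replacing $\sigma$ by a generator of $\langle\sigma\rangle$, every admissible pair is a member of one of the families of Table \ref{tab2}. Apart from finitely many isomorphism classes, it has the normal form printed there.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l}
&$X$&$\sigma$\\
\hline\hline
11a, 22&$y^2=x^3+ax+t^{11}-1$&$(x,\pm y,\zeta_{11}t)$\\
15b, 30b&$y^2=x^3+(t^5-1)(t^5-a)$&$(\zeta_3x,\pm y,\zeta_5t)$\\
16a&$y^2=x^3+t^2x+at^3(t^8+1)$&$(\zeta_8x,\zeta_{16}^3y,\zeta_8t)$\\
24&$y^2=x^3+t(t^4-1)(t^4-a)$&$(\zeta_{12}x,\zeta_8y,\zeta_4t)$\\
\hline
15a, 30a&$y^2=x_0^6+x_0x_1^5+x_2^6+ax_0^3x_2^3$&$(x_0,\zeta_5x_1,\zeta_3x_2,\pm y)$\\
16b&$y^2=x_0(x_0^4x_2+x_1^5+x_1x_2^4+ax_1^3x_2^2)$&$(x_0,\zeta_8^7x_1,\zeta_8^3x_2,\zeta_{16}^3y)$\\
20&$y^2=x_0(x_1^5+x_2^5+x_0^2x_2^3+ax_0^4x_2)$&$(-x_0,\zeta_5x_1,x_2,\zeta_4y)$\\
\hline
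11b&$(*)$&$t\mapsto\zeta_{11}t$\\
15c&$y^3=x^3+x+t^5+a$&$(x,\zeta_3y,\zeta_5t)$
\end{tabular}
\medskip
\caption{The twelve families. The sign is $+$ for odd $n$ and $-$ for even $n$.}\label{tab2}
\end{table}

\begin{corollary}\label{components}
For $n=11,15,16,20,22,24,30$, the moduli space of pairs $(X,\sigma)$ with $\sigma$ of order $n$ and $\sigma^*\omega_X=\zeta_n\omega_X$ has respectively $2,3,2,1,1,1,2$ irreducible components of dimension one.
\end{corollary}

\begin{remark}
Theorem \ref{main} is stated in \cite{ACV} for very general pairs. Our labels follow Table 1 there. In Table 2 of the arXiv version the letters a and b are interchanged for $n=15,30$, and the equation of 15c lacks a cubic term which is present in the corresponding example.
\end{remark}

The proof in \cite{ACV} goes order by order. It lists the possible eigenvalues, eliminates fixed loci with the Lefschetz and Riemann--Hurwitz formulas (in one step by computer), and builds a model from the fixed curves. It draws on earlier work for the orders $2,3,4,5,6,8,11$ and $16$, among them \cite{AST,OZ,ATST}. The invariants can also be extracted from the computer-aided classification of finite group actions by Brandhorst and Hofmann \cite{BH}.

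We find the model first and compute the fixed loci at the end. The starting point is that the generic N\'eron--Severi lattice has rank $2$ or $6$, which is too small for $\sigma$ to act faithfully on it. This nearly determines the lattice, and except in cases 11b and 15c it produces an invariant class of square two. Then $X$ is a Weierstrass surface or a double plane on which $\sigma$ acts diagonally. Since the pair moves, at least five monomials must have the same eigenvalue, and this condition singles out the equations. The two remaining families are twists of 11a and 15b.

Several ingredients are borrowed. The action of $\sigma$ on discriminant groups is exploited in \cite{Ko,MO,Br}, and Weierstrass equations are deduced from their symmetry in \cite{Ko,OZ,Sch}. Our treatment of 11b follows the idea of Oguiso and Zhang \cite{OZ}, which we also apply to 15c. The sign property of roots in Lemma \ref{square2} is familiar from hyperbolic Kac--Moody root systems \cite[\S5.10]{Kac}. The families themselves, and the basis of $U(2)\oplus D_4$ used in that lemma, are taken from \cite{ACV}.

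Section \ref{background} states the general results we use and proves the bound on the number of monomials. Theorem \ref{main} is proved in Section \ref{models}, and Theorem \ref{invariants} and Corollary \ref{components} in Section \ref{examples}.

\section{Background and preliminary results}\label{background}

In this section and the next, $(X,\sigma)$ is an admissible pair. For a divisor $i$ of $n$ we put $\sigma_i=\sigma^{n/i}$. The surface $X$ is projective \cite[Ch.~15, \S1]{Hu}, so it has an invariant ample class.

\subsection{Fixed locus}
For $i>1$ the set $\Fix(\sigma_i)$ is a disjoint union of smooth curves and points. A curve is called \emph{fixed} if it is fixed pointwise. The triple $(g_i,k_i,N_i)$ stands for a curve of genus $g_i$, a further $k_i$ rational curves, and $N_i$ isolated points. Dashes mean that there are no curves. The topological Lefschetz formula reads
\begin{equation}\label{lef}
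\chi(\Fix(\sigma_i))=2+\tr\bigl(\sigma_i^*\,|\,H^2(X,\Z)\bigr).
\end{equation}

\subsection{Eigenspaces and invariant lattices}
Let $d_k$ be the multiplicity of $\zeta_k$ as an eigenvalue of $\sigma^*$, and let $d=(d_n,\dots,d_1)$, with $k$ running over the divisors of $n$ in decreasing order. Let $S(\sigma_i)\subset H^2(X,\Z)$ be the invariant lattice of $\sigma_i^*$. With $\Phi_k$ denoting the cyclotomic polynomials, put
\[
T=\ker\Phi_n(\sigma^*)\subset H^2(X,\Z),\qquad S=T^\perp .
\]
Then $S\subset\NS(X)$ is hyperbolic of rank $22-2\varphi(n)$, which is $2$ or $6$. The eigenvalues of $\sigma_i^*$ on $T$ are the primitive $i$th roots of unity, each with multiplicity $2\varphi(n)/\varphi(i)$. In particular $S(\sigma_i)\subset S$ for $i>1$.

Root lattices are negative definite, $U$ is the hyperbolic plane, and $H_5$ has Gram matrix $\left(\begin{smallmatrix}2&1\\1&-2\end{smallmatrix}\right)$. We write $M(k)$ for $M$ with its form multiplied by $k$. A \emph{root} is a vector of square $-2$. An even lattice $M$ is \emph{$q$-elementary} if the prime $q$ kills its discriminant group $A_M=M^*/M$. We use the following facts from \cite[\S\S1.4--1.6, Theorem 3.6.2]{Ni} and \cite[\S1]{RS}.

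\begin{itemize}
\item[(L1)] Let $M,K$ be the orthogonal complements of each other in an even unimodular lattice $L$. There is an isomorphism $A_M\cong A_K$ which changes the sign of the discriminant form and commutes with all isometries of $L$ preserving $M$. If we only assume $q\nmid\det L$, this holds for the $q$-parts.
\item[(L2)] A totally isotropic subgroup of $A_M$ of order $|A_M|^{1/2}$ gives an even unimodular overlattice of $M$. No even unimodular lattice has signature $(1,3)$ or $(1,5)$.
\item[(L3)] For odd $q$, an even hyperbolic $q$-elementary lattice $M$ of rank greater than $2$ is determined by its rank and $|A_M|$. For $q=2$ the same holds among lattices such that $v^2\in\Z$ for all $v\in M^*$.
\end{itemize}

If $M$ in (L1) is the invariant lattice of an isometry $\tau$ of order $q$, then $\tau$ acts trivially on $A_M$. Hence $A_M$, respectively its $q$-part, is a quotient of
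\begin{equation}\label{glue}
K^*/(1-\tau)K^*\cong(\Z/q)^{\rk K/(q-1)}.
\end{equation}
Thus $S(\sigma_q)$ is $q$-elementary. Finally, an even hyperbolic lattice $M$ of rank two has $|A_M|\equiv0,1\pmod 4$. It is $U$ if $|A_M|=1$, it is $H_5$ if $|A_M|=5$, and it is $U(q)$ if $A_M\cong(\Z/q)^2$ with $q$ odd.

\subsection{Linear systems and elliptic fibrations}
We need four standard geometric facts.

\begin{itemize}
\item[(G1)] Let $W$ be the group generated by the reflections in the roots of $\NS(X)$. The $W$-orbit of an integral class in the closed positive cone contains exactly one nef class \cite[Ch.~8, \S2]{Hu}. As $\sigma^*$ normalizes $W$ and preserves the nef cone, the nef class in the orbit of an invariant class is invariant.
\item[(G2)] A primitive nef class of square $0$ defines a genus one fibration. Let $h$ be nef with $h^2=2$. If $e\cdot h=1$ for some $e\in\NS(X)$ with $e^2=0$, then $|h|=|2E|+O$, where $|E|$ is a genus one fibration and the fixed part $O$ is a section. Otherwise $|h|$ presents $X$ as a \emph{double plane}, that is, as the minimal resolution of $y^2=F(x_0,x_1,x_2)$ for a sextic $F$ with simple singularities \cite{SD}, \cite[Ch.~2]{Hu}.
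\item[(G3)] A genus one fibration on $X$ has no multiple fibers, and its Jacobian $J$ is a K3 surface. The two are locally isomorphic over the base, canonically up to translations, so their fibers and their $2$-forms are identified. Conversely, the relatively minimal principal homogeneous spaces of $J$ without multiple fibers are K3 surfaces, and they form a countable group \cite[Ch.~11]{Hu}.
\item[(G4)] The group of principal homogeneous spaces of a rational elliptic surface $J_0\to\PP^1$ with a section is $\bigoplus_s\Pic^0(J_{0,s})_{\rm tors}$, and the order of the component at $s$ is the multiplicity of the fiber over $s$ \cite[Ch.~V, \S4]{CD}. In particular the multiplicity is $1$ wherever $J_0$ has an additive fiber.
\end{itemize}

\subsection{Moduli spaces}

\begin{lemma}\label{deform}
The pair $(X,\sigma)$ lies in a family of admissible pairs over a disc, in which the action on $H^2$ and the topology of the fixed loci are constant. Every neighborhood of the center contains uncountably many non-isomorphic surfaces, and $\NS=S$ outside a countable set. An invariant genus one fibration or double plane structure on $X$ extends to the nearby surfaces, with the same action on $\PP^1$ or $\PP^2$.
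\end{lemma}

\begin{proof}
The automorphism extends over its fixed locus in the Kuranishi space of $X$, which is an open subset of $\PP(V^\sigma)$ by the local Torelli theorem. The resulting family of group actions is differentiably locally trivial. A given K3 surface has only countably many periods. An integral class orthogonal to $V^\sigma$ is orthogonal to its Galois conjugates, so it lies in $S$. Any other integral class is orthogonal to at most one period in $\PP(V^\sigma)$.

The line bundle defining the map to $\PP^1$ or $\PP^2$ has its class in $S$, so it extends. It has no higher cohomology, so its sections extend and generate it on the nearby fibers. A projective transformation of finite order which varies continuously stays in one conjugacy class.
\end{proof}

Suppose that $\sigma$ preserves a genus one fibration, and choose a coordinate on the base with $\sigma(t)=\mu t$. Take a minimal equation
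\[
y^2=x^3+f(t)x+g(t),\qquad \deg f\leq8,\quad\deg g\leq12,
\]
of the Jacobian. Such an equation is unique up to scaling, so the induced automorphism is $(\lambda^2x,\lambda^3y,\mu t)$ for some $\lambda\in\C^*$. If instead $\sigma$ preserves a double plane structure $y^2=F(x_0,x_1,x_2)$, choose coordinates in which $\sigma$ is diagonal. In either situation, call a monomial \emph{allowed} if it can occur in an equation of the given shape and has the same eigenvalue as $y^2$.

\begin{lemma}\label{five}
If an equation in three affine variables has at most four monomials and birationally defines a K3 surface, then its coefficients can be rescaled to $1$. In both situations above, at least five monomials are allowed, counting $y^2$.
\end{lemma}

\begin{proof}
The rescaling is possible when the exponent vectors are affinely independent. Otherwise they lie in a plane, so a one-dimensional torus acts and the surface is covered by rational curves, which is impossible.

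The $2$-form is $dx\wedge dt/y$, respectively $dx_1\wedge dx_2/y$ in the chart $x_0=1$. So the action on all coordinates is determined by $\zeta$ and the action on $\PP^1$ or $\PP^2$. By Lemma \ref{deform} and (G3), the allowed monomials then give equations for uncountably many K3 surfaces. Four monomials give only finitely many.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{models}

\subsection{An invariant class of square two}

\begin{proposition}\label{lattice}
There is a prime $p\mid n$ with $S=S(\sigma_p)$, and the possibilities are:
\[
\begin{array}{c|c|l}
n&p&S\\ \hline
11&11&U\ \text{or}\ U(11)\\
22&11&U\\
15,\ 30&3&U(3)\oplus A_2^{\oplus2}\\
15,\ 30&5&H_5\oplus A_4\\
16,\ 20,\ 24&2&U\oplus D_4\ \text{or}\ U(2)\oplus D_4
\end{array}
\]
If $\rk S=6$, then $\sigma_q$ acts non-trivially on $S$ for every other prime $q\mid n$.
\end{proposition}

\begin{proof}
Write $A=A_S\cong A_T$. If $\rk S=2$, then $\sigma_{11}$ is trivial on $S$, so $S$ is $11$-elementary and equals $U$ or $U(11)$. For $n=22$ the involution $\sigma_2$ is $-1$ on $T$, hence on $A$. This excludes $U(11)$, where $\sigma_2$ would fix or exchange the two isotropic generators.

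Let $\rk S=6$. The action on $S$ fixes an ample class, and a rational matrix of order $15$, $16$, $20$ or $24$ has size at least $6$. Hence some $\sigma_p$ is trivial on $S$, and for $n=30$ we can take $p$ odd. So $S=S(\sigma_p)$, and $A$ is an $\F_p$-vector space of dimension at most $6$, non-zero by (L2). For $i\mid n$ the operator $\Phi_i(\sigma_i^*)$ kills $T$, hence $A$. Taking $i=q$ proves the last assertion.

The cases $(n,p)=(20,5)$ and $(24,3)$ do not occur. Indeed
\[
\Phi_4\equiv(z-2)(z+2)\pmod5,\qquad \Phi_8\equiv(z^2+z-1)(z^2-z-1)\pmod3,
\]
so $A$ is the direct sum of the kernels of the two factors evaluated at $\sigma_4^*$ or $\sigma_8^*$. No factor vanishes at the inverse of one of its roots. Thus both kernels are totally isotropic, against (L2).

If $p=3$, then $\sigma_5^*$ makes $A$ a vector space over $\F_3[z]/(\Phi_5)=\F_{81}$, so $|A|=3^4$. If $p=5$, then $\dim A\leq4$ by \eqref{glue}. In this case a non-isotropic $v\in A$ spans with $\sigma_3^*v$ a $\sigma_3^*$-stable plane, of determinant $3$ up to squares. So $A$ is an orthogonal sum of one or two such planes. A sum of two has square determinant and therefore contains a totally isotropic plane, against (L2). Hence $|A|=5^2$. In both cases (L3) identifies $S$.

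Let $p=2$. Put $l=n/2$ and $\nu=1+\sigma^*+\dots+(\sigma^*)^{l-1}$, and note that $(\sigma^*)^l=-1$ on $T$. We claim that $\nu$ kills $A$. For $n=20,24$ we have $(1-\sigma^*)\nu=2$ on $T$, and $1-\sigma^*$ is invertible there because $\Phi_n(1)=1$. For $n=16$ we have $\nu\equiv(1-\sigma^*)^7\pmod 2$, while $1-\sigma^*$ is nilpotent on $A$ and $\dim A\leq6$. This proves the claim. For $v\in T^*$ the terms of index $j$ and $l-j$ in $v\cdot\nu v$ are opposite, so
\[
v^2=v\cdot\nu v\in\Z.
\]
The same then holds on $S^*$. The bilinear form on $A$ is thus alternating, and $\dim A$ is even. It is not $6$, since $S(1/2)$ would be even and unimodular. So it is $2$ or $4$, and (L3) applies.
\end{proof}

\begin{lemma}\label{square2}
Let $q\mid n$ be a prime such that $M=S(\sigma_q)$ is one of
\[
U,\quad H_5,\quad U\oplus A_2,\quad U\oplus D_4,\quad U(2)\oplus D_4 .
\]
Then $M$ contains a $\sigma$-invariant class $h$ with $h^2=2$.
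\end{lemma}

\begin{proof}
For $U$ take the sum of the two isotropic generators in the closed positive cone. Each of the other lattices has a basis of roots $r_j$ with the intersection graph $\Gamma$ below. The class $h$ has square $2$, satisfies $h\cdot r_j\geq0$, and is fixed by all symmetries of $\Gamma$.
\begin{itemize}
\item For $H_5$, there are two vertices with $r_1\cdot r_2=3$, and $h=r_1+r_2$.
\item For $U\oplus A_2$ and $U\oplus D_4$, take the graph of a fiber $e$ of type $I_3$ or $I_0^*$ together with a section $r$, and $h=2e+r$.
\item For $U(2)\oplus D_4$, take a star with center $r_0$ and leaves $r_1,\dots,r_5$, and $h=2r_0+r_1+\dots+r_5$. Here $h-r_4,h-r_5$ span $U(2)$ and $r_0,\dots,r_3$ span $D_4$.
\end{itemize}
The proper subgraphs of $\Gamma$ are negative definite, except for copies of $\tilde A_2$ or $\tilde D_4$ which omit a single vertex.

We claim that the coefficients of a root $\delta\in M$ all have the same sign. Otherwise $\delta=\delta_+-\delta_-$, where $\delta_\pm$ are non-zero positive combinations with disjoint supports. The three terms of
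\[
\delta^2=\delta_+^2+\delta_-^2-2\,\delta_+\cdot\delta_-
\]
are even and non-positive. If, say, $\delta_+^2=0$, then the support of $\delta_+$ is $\tilde A_2$ or $\tilde D_4$, so $\delta_-$ is a multiple of the omitted vertex and the other two terms are negative. In any case $\delta^2\leq-4$, which proves the claim.

Hence the inequalities $v\cdot r_j>0$ cut out a chamber of the root hyperplanes in the half-cone containing $h$. An invariant ample class $\kappa$ lies in $M$ and is orthogonal to no root. Since reflections permute the chambers transitively, we may change the basis by reflections and a sign so that all $\kappa\cdot r_j>0$. The $r_j$ are now the indecomposable elements of the semigroup generated by the effective roots of $M$. So $\sigma^*$ permutes them and fixes $h$.
\end{proof}

\begin{remark}\label{vertices}
The class of a smooth rational curve is not a sum of two non-zero effective classes. So if it lies in one of the last four lattices $M$, it is a vertex of $\Gamma$.
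\end{remark}

\begin{proposition}\label{three}
One of the following holds:
\begin{enumerate}
\item[(i)] $\sigma$ preserves a genus one fibration and a section of it;
\item[(ii)] $\varphi(n)=8$ and $\sigma$ preserves a double plane structure;
\item[(iii)] $n=11$ and $S\cong U(11)$, or else $n\in\{15,30\}$, $p=5$ and $S(\sigma_3)\cong U(3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $p=2,11$ put $M=S$. For $p=3,5$ put $q=15/p$ and $M=S(\sigma_q)$. In the latter case $M\neq S$ and $q\nmid\det S$, so \eqref{glue} applied inside $S$ gives $\dim A_M\leq(6-\rk M)/(q-1)$. If $q=5$, then $\rk M=2$ and $M$ is $U$ or $H_5$. If $q=3$, then $M$ is $U$ or $U(3)$ in rank $2$, and $U\oplus A_2$ in rank $4$, by (L2) and (L3).

Outside case (iii), Lemma \ref{square2} and (G1) therefore give an invariant nef class of square $2$, and (G2) applies to it. For $n=11,22$ we have $M=U$, so this class has product $1$ with an isotropic class and we are in case (i).
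\end{proof}

We take the three cases in turn. Membership in a family is always meant up to the choice of a generator of $\langle\sigma\rangle$.

\subsection{Weierstrass models}

\begin{proposition}\label{weierstrass}
If $\sigma$ preserves a genus one fibration, then the Jacobian with its induced automorphism is a member of 11a, 22, 15b, 30b, 16a or 24, fibered by $t$.
\end{proposition}

\begin{proof}
In the notation preceding Lemma \ref{five} we have $\mu/\lambda=\zeta$. So the monomials $t^{4-u}x$ and $t^{6-v}$ are allowed exactly when
\[
\mu^u=\zeta^4,\quad|u|\leq4,\qquad\text{respectively}\qquad \mu^v=\zeta^6,\quad|v|\leq6 .
\]
By Lemma \ref{five} there are at least three solutions in all, and none of them is $0$. The solutions of each equation are congruent modulo the order $m$ of $\mu$, which divides $n$. Passing from $t$ to $1/t$ changes the signs of all solutions.

\emph{Only the first equation is solvable.} Then $m\leq4$ and $n\mid4m$. This forces $(n,m)=(16,4)$ and $u=0,\pm4$, which is impossible.

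\emph{Only the second equation is solvable.} Then $m\leq6$ and $n\mid6m$, so $(n,m)$ is $(15,5)$, $(30,5)$ or $(24,4)$. For $m=5$ the solutions are $v=6,1,-4$, up to sign. For $m=4$ they are odd, since $\zeta^6$ has order $4$, so they are $v=5,1,-3$, up to sign. In each case $\mu=\zeta^6$ and $\lambda=\zeta^5$. These are the families 15b, 30b and 24.

\emph{Both equations are solvable.} Then $\zeta^2$ is a power of $\mu$, so $n\mid2m$ and $m\geq8$. Two solutions $u$ would be $\pm4$ and would give $\zeta^8=1$. Hence there are two solutions $v$ and $v-m$, and we may assume $m/2\leq v\leq6$. This leaves
\[
(n,m)=(11,11),\ (22,11),\ (16,8),\ (20,10),\ (24,12),
\]
where $\mu^v=\zeta^6$ must have order $11,11,8,10,4$ respectively. No $v$ in the given range achieves this in the last two cases. For $m=11$ we get $v=6,-5$, hence $\lambda=\pm1$ and $u=4$. These are 11a and 22. For $m=8$ we get $v=5,-3$, or $v=3,-5$ after changing signs. Then $\mu=\zeta^2$, $\lambda=\zeta$ and $u=2$, which is 16a.
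\end{proof}

\subsection{Double planes}

\begin{proposition}\label{planes}
In case (ii), the pair is a member of 15a, 30a, 16b or 20.
\end{proposition}

\begin{proof}
Suppose that $\sigma_i$ acts non-trivially on $\PP^2$. It fixes at most one line, and any fixed curve of positive genus lies over that line. Hence $\chi(\Fix(\sigma_i))\geq-2$. If this number is negative, there is a fixed line on which $F$ has six distinct zeros.

If $3\mid n$ and $p\neq3$, then \eqref{lef} gives $\chi(\Fix(\sigma_3))\leq2-8+3=-3$, which is impossible. By Proposition \ref{lattice} two cases remain.

\emph{Case $5\mid n$ and $p\neq5$.} Here $\chi(\Fix(\sigma_5))=2-4+1=-1$. So in suitable coordinates $\sigma_5$ rescales only $x_1$, and $F=F_6(x_0,x_2)+x_1^5F_1(x_0,x_2)$ with $F_6\neq0$. The linear form $F_1$ is non-zero because the singularities are simple. It is an eigenvector of $\sigma$, so we may assume that $F_1=x_0$ and that $\sigma$ is diagonal. In the chart $x_0=1$ write
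\[
\sigma^5(x_1,x_2,y)=(\gamma x_1,\alpha x_2,\beta y),\qquad \gamma^5=\beta^2 .
\]
This map has order $3$, $4$ or $6$. Thus $\beta^2=1$ implies $\gamma=1$, and $\alpha^2=\beta^2=1$ is excluded. As $F_6\neq0$, it follows that $\alpha\neq1$, so $x_1^5x_2$ is not allowed. By Lemma \ref{five}, the equation $\alpha^j=\beta^2$ has at least three solutions with $0\leq j\leq6$. They must be $0,3,6$ or $1,3,5$. In the first case $\alpha$ has order $3$ and $\beta=\pm1$, which gives 15a and 30a. In the second $\alpha=\beta^2=\gamma=-1$, which gives 20.

\emph{Case $n=16$.} Here $\chi(\Fix(\sigma_2))=2-16+6=-8$, so $\sigma_2$ is the covering involution and $\sigma$ has order $8$ on $\PP^2$. Number the coordinates so that it acts as $(x_0,\alpha x_1,\beta x_2)$ with $\alpha^4=\beta^4=-1$. In the chart $x_0=1$ we have $\sigma_4=(-x_1,-x_2,\pm\zeta_4y)$, so the allowed monomials in $x_1,x_2$ have degree $1$, $3$ or $5$. There are at least four of them. Degree $5$ occurs, since $F$ is reduced.

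If $\beta=\alpha$, only degree $5$ is allowed and the sextic has a point of multiplicity $5$, which is not simple. If $\beta/\alpha$ has order $4$, at most $1,1,2$ monomials of degrees $1,3,5$ are allowed, so all these bounds are attained. One of the two monomials of degree $5$ is then $x_1^5$ or $x_2^5$. Its eigenvalue $-\alpha$ or $-\beta$ is that of no linear monomial, a contradiction. Hence $\beta=-\alpha$. Up to exchanging $x_1$ and $x_2$, the allowed monomials are $x_2,x_1^5,x_1^3x_2^2,x_1x_2^4$, and we obtain 16b.
\end{proof}

\subsection{Principal homogeneous spaces}

\begin{proposition}\label{twists}
In case (iii), the pair is a member of 11b or 15c.
\end{proposition}

\begin{proof}
First let $n=11$ or $15$, so that $S(\sigma)$ is $U(11)$ or $U(3)$. By (G1) and (G2) there is an invariant genus one fibration. It has no invariant section, as no two classes of $S(\sigma)$ have product $1$. By Proposition \ref{weierstrass}, $\sigma_p$ acts on the Jacobian by rescaling only $t$, and the quotient is the rational elliptic surface
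\[
J_0:\quad y^2=x^3+\alpha x+\beta+s\quad(p=11),\qquad y^2=x^3+Q(s)\quad(p=5).
\]
Here $s=t^p$ and $\deg Q=2$, the leading coefficients being non-zero because the Jacobian is a K3 surface. The relatively minimal model $Y$ of $X/\langle\sigma_p\rangle$ is a principal homogeneous space of $J_0$, and $X$ is birational to its base change by $s=t^p$. Since $X$ has no multiple fibers and $J_0$ has an additive fiber at infinity, $Y$ can have a multiple fiber only over $s=0$, of multiplicity $p$.

For $n=11$ the surface $Y$ has no section, so this multiple fiber is present by (G4). This is family 11b.

For $n=15$, a generator of $\langle\sigma_3\rangle$ induces $\rho(x,y)=(\zeta_3x,y)$ on $J_0$, so it has three fixed points on the geometric generic fiber of $Y$. The class of $Y$ is thus killed by $3$ as well as by $5$. Hence $Y\cong J_0$, and our generator is $z\mapsto\rho z+P$ for some $P$ in the Mordell--Weil group $G$ of $J_0$. The reducible fibers of $J_0$ are $IV^*$ if $Q$ has distinct roots, and $IV^*$, $IV$ otherwise. Accordingly $G\cong\Z^2$ or $\Z/3$ \cite{OS}. Since $G$ is a module over $\Z[\rho]\cong\Z[\zeta_3]$, in both cases
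\[
G/(1-\rho)G\cong\Z/3 .
\]
The class of $P$ is non-zero because no section is invariant. Conjugation by translations changes $P$ by the elements of $(1-\rho)G$, and conjugation by $-1$ changes its sign. So the generic fiber of $Y$, with the action of $\langle\sigma_3\rangle$, is determined by $J_0$.

It remains to exhibit one curve over $\C(s)$ with these properties. The cubic
\begin{equation}\label{cubic}
y^3=x^3+\alpha x+\beta+s
\end{equation}
has a rational point at infinity, and none of the three fixed points of $y\mapsto\zeta_3y$ is rational. Putting $y=x+w$ and solving for $x$ turns it into $z^2=-3w^4-6\alpha w^2+12(\beta+s)w+\alpha^2$. The invariants of this quartic are $0$ and $432(4\alpha^3+27(\beta+s)^2)$, so the Jacobian is
\begin{equation}\label{jac}
y^2=x^3+4\alpha^3+27(\beta+s)^2 .
\end{equation}
For suitable $\alpha,\beta$ this is isomorphic to $J_0$. Thus $X$ is given by \eqref{cubic} with $s=t^5$, which is family 15c.

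Finally let $n=30$, and apply the above to $\sigma^2$. Then $X$ is the surface $y^2=x^3+Q(t^5)$, with $\sigma_5$ rescaling $t$. We have $Q(0)\neq0$, since otherwise the nine components of a fiber of type $II^*$ would lie in $S$. So the fiber $E$ over $t=0$ is a smooth fixed curve of $\sigma_5$. The same holds for $\sigma(E)$, which is therefore equal to $E$ or disjoint from it. Hence $\sigma$ preserves the fibration. By Proposition \ref{weierstrass}, $\sigma_6$ acts with order $6$ on the Jacobian of the generic fiber, so it has exactly one fixed point on that fiber. This gives an invariant section, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Propositions \ref{three}--\ref{twists}, since in case (i) the surface is its own Jacobian. If all five coefficients of the equation are non-zero, rescaling the variables gives the normal form. By Lemma \ref{five} the other members form finitely many isomorphism classes. In family 11b the exceptions have $\alpha=0$ or $4\alpha^3+27\beta^2=0$. Up to rescaling this leaves finitely many surfaces $J_0$, and by (G4) finitely many $Y$ for each.
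\end{proof}

\section{Proof of Theorem \ref{invariants} and Corollary \ref{components}}\label{examples}

We now compute the invariants of a \emph{general} member of each family, meaning one in normal form with $a$ outside a suitable countable set.

\begin{lemma}\label{exist}
For general $a$, each normal form in Table \ref{tab2} defines an admissible pair.
\end{lemma}

\begin{proof}
The Weierstrass equations are minimal and define K3 surfaces. The sextic in 15a and 30a is smooth, and those in 16b and 20 consist of a smooth quintic and a transversal line. By \eqref{jac}, the surface 15c is $\sigma_5$-equivariantly isomorphic to a surface of 15b. In 11b the base change removes the multiple fiber \cite[III.9]{BHPV} and the Jacobian is a member of 11a, so (G3) gives a K3 surface with $\sigma$ non-symplectic. In the other cases $\sigma$ multiplies the $2$-form by a primitive $n$th root of unity, as one sees from its expression $dx\wedge dt/y$, $dx_1\wedge dx_2/y$ or, for 15c, $dx\wedge dt/y^2$.

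If $\dim V^\sigma=1$, the period is an eigenspace of an integral isometry. By the Torelli theorem this happens for only countably many K3 surfaces, and each has countably many automorphisms and line bundles. So if it happened for uncountably many $a$, infinitely many members would be isomorphic compatibly with $\sigma$ and with their maps to $\PP^1$ or $\PP^2$. This is false, because each of the following finite subsets of a line has a cross-ratio varying with $a$: the critical values of $t$ in the fibered cases; the zeros of $F$ on the line $x_1=0$ fixed by $\sigma_5$ in 15a, 30a and 20; and the five nodes of the sextic in 16b.
\end{proof}

Table \ref{tab3} gives the characteristic polynomial of $\sigma^*$ on $S$, and all curves fixed by a non-trivial power of $\sigma$. The symbol $[g,m]$ means that the curve has genus $g$ and that its pointwise stabilizer in $\langle\sigma\rangle$ has order $m$. The next three examples verify the table and identify $S$. To find the curves it suffices to consider powers of prime order. We use repeatedly that two fixed curves of the same automorphism cannot meet.

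\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l}
&on $S$&curves\\
\hline\hline
11a&$\Phi_1^2$&$t=0\ [1,11]$\\
22&$\Phi_1^2$&$t=0\ [1,11]$,\quad $y=0\ [10,2]$,\quad $O\ [0,2]$\\
15b&$\Phi_1^4\Phi_3$&$t=0\ [1,5]$,\quad $x=0\ [4,3]$,\quad $O\ [0,3]$\\
30b&$\Phi_1^3\Phi_2\Phi_6$&$t=0\ [1,5]$,\quad $x=0\ [4,3]$,\quad $y=0\ [9,2]$,\quad $O\ [0,6]$\\
16a&$\Phi_1^6$&$y=0\ [7,2]$,\quad $O\ [0,2]$,\quad $R\ [0,16]$\\
24&$\Phi_1^4\Phi_3$&$x=0\ [4,3]$,\quad $y=0\ [7,2]$,\quad $O\ [0,6]$,\quad $R\ [0,8]$\\
\hline
15a&$\Phi_1^2\Phi_5$&$x_1=0\ [2,5]$,\quad $x_2=0\ [2,3]$\\
30a&$\Phi_1\Phi_2\Phi_{10}$&$x_1=0\ [2,5]$,\quad $x_2=0\ [2,3]$,\quad sextic $[10,2]$\\
16b&$\Phi_1^4\Phi_2^2$&$x_0=0\ [0,8]$,\quad quintic $[6,2]$\\
20&$\Phi_1^2\Phi_5$&$x_0=0\ [0,4]$,\quad $x_1=0\ [2,5]$,\quad quintic $[6,2]$\\
\hline
11b&$\Phi_1^2$&none\\
15c&$\Phi_1^2\Phi_3^2$&$t=0\ [1,5]$,\quad $y=0\ [4,3]$
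\end{tabular}
\medskip
\caption{General members. Here $O$ is the zero section and $R$ is the double component of a fiber of type $I_0^*$.}\label{tab3}
\end{table}

\begin{example}[Cases 11a, 22, 15b, 30b, 16a, 24]
A curve dominating the base can be fixed only by powers acting trivially on $t$. This gives $O$ and the curves $y=0$ and $x=0$ of the table. The latter are cyclic covers of a line (in 16a use the coordinate $x/t$), and their genera follow from the Riemann--Hurwitz formula. An irreducible fiber can be fixed only if it is smooth and the action on the base is non-trivial. This gives the curves $t=0$. It remains to examine the reducible fibers.

In 11a and 22 there are none, and $S\cong U$ is spanned by $O$ and a fiber.

In 16a and 24 there is one, of type $I_0^*$, over $0$ and $\infty$ respectively. Its components and $O$ are $\sigma_2$-invariant and span $U\oplus D_4$, which is $S$ by Proposition \ref{lattice}. The three simple components missing $O$ correspond to the roots of a cubic in $x/t$, respectively $x/t^3$. The automorphism $\sigma$ multiplies this function by $1$, respectively $\zeta_3$. So it acts on these three components, and hence on $R$, with order $1$, respectively $3$. No simple component is fixed by $\sigma_2$, since each meets $R$. In case 24 the only one preserved by $\sigma_3$ meets $O$, so it is not fixed by $\sigma_3$.

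In 15b and 30b there is one, of type $IV$, over $\infty$. As $\sigma_{15}$ preserves $y/t^5$, it preserves each component. So it is a scalar on the tangent plane at their common point, and no non-trivial power of it fixes a component. The components and $O$ span a sublattice of $S$ of rank $4$ on which $\sigma_{15}$ is trivial. Hence $p=5$, and $\sigma_3$ has order $3$ on the orthogonal plane by Proposition \ref{lattice}. In 30b the involution $\sigma_2$ exchanges two components, and the third meets $O$. A non-symplectic involution has no isolated fixed points, so $\chi(\Fix(\sigma_2))=-14$. By \eqref{lef} its trace on $S$ is $0$, so it is $-1$ on that plane.
\end{example}

\begin{example}[Cases 15a, 30a, 16b, 20]
A fixed curve is exceptional, or lies over a component of the sextic or over a fixed line. In 15a and 30a there are no exceptional curves. The fixed locus of $\sigma_5$ consists of a curve of genus $2$ and the point $(0,1,0,0)$, so by \eqref{lef} its trace on $S$ is $1$. Hence $p=3$, and the polynomial in 15a is $\Phi_1^2\Phi_5$. The one in 30a follows, because the covering involution is $-1$ on the orthogonal complement of the pullback of a line.

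In 16b and 20 the five exceptional curves meet the curve over $x_0=0$, so $\sigma_2$ fixes none of them. These six curves are $\sigma_2$-invariant and form a star. By Proposition \ref{lattice} and Remark \ref{vertices} they are a basis of $S\cong U(2)\oplus D_4$. In 16b, $\sigma$ has order $2$ on the line $x_0=0$ and permutes the nodes as a product of two transpositions. In 20 it has order $5$ on this line and permutes the nodes cyclically.
\end{example}

\begin{example}[Cases 11b, 15c]
In 11b the fiber over $t=\infty$ is cuspidal, so it is not fixed. If the fiber over $t=0$ were fixed, the quotient would have a reduced smooth fiber over $s=0$, contrary to its construction. So there are no fixed curves. In particular the pair is not a member of 11a, and $S\cong U(11)$ by Propositions \ref{three} and \ref{weierstrass}.

In 15c the fixed curves of $\sigma_5$ are as in 15b, by the equivariant isomorphism noted in Lemma \ref{exist}. The surface is the minimal resolution of
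\[
y^3=x_0^5x_1+x_2^3+x_1^4x_2+ax_1^6
\]
in $\PP(1,1,2,2)$, whose three nodes are permuted by $\sigma_3$. So the only fixed curve of $\sigma_3$ is $y=0$, of genus $4$, and $X/\langle\sigma_3\rangle$ is the minimal resolution of $\PP(1,1,2)$. Hence $\rk S(\sigma_3)=2$, which forces $p=5$ and the polynomial $\Phi_1^2\Phi_3^2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{invariants}]
By Theorem \ref{main}, all but countably many admissible pairs are general members of the twelve families. By Lemma \ref{deform}, every admissible pair therefore has the invariants of such a member, and its very general deformation has $\NS=S$. Each family occurs by Lemma \ref{exist}.

The lattice $S$ is given by the examples and Proposition \ref{lattice}. The characteristic polynomial of $\sigma^*$ on $H^2(X,\Z)$ is $\Phi_n^2$ times the polynomial in Table \ref{tab3}, which gives $d$. The fixed curves of $\sigma_i$ are those of type $[g,m]$ with $i\mid m$. Summing over these curves, \eqref{lef} gives
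\[
N_i=2+\tr(\sigma_i^*|T)+\tr(\sigma_i^*|S)-\sum(2-2g).
\]
For instance, $N_6=2+8+3-2=11$ when $n=24$. Substituting the rows of Table \ref{tab3} yields Table \ref{tab1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{components}]
The admissible pairs with a given action on $H^2(X,\Z)$ and on $\omega_X$ are parametrized by an irreducible curve \cite[\S11]{DK}, and these curves are the components in question. Each contains a general member of one of the twelve families, and Table \ref{tab1} distinguishes the families. It remains to see that the general members of one family are deformation equivalent.

Except in 11b, they lie in a smooth family over the $a$-line minus a finite set. In 11b, the surface $Y$ is the logarithmic transform of $J_0$ at $s=0$ determined by a point $e$ of order $11$ on $y^2=x^3+x+a$ \cite[V.13]{BHPV}. So $Y$ and $X$ depend holomorphically on $(a,e)$. The curve of pairs $(a,e)$ is connected: the two vanishing cycles of this family of elliptic curves meet once, so its monodromy group is $\mathrm{SL}_2(\Z)$.
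\end{proof}

\end{document}
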